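\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbY}{\mathbb Y}
\newcommand{\FF}{\mathcal F}
\newcommand{\II}{\mathcal I}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Per}{Per}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Eulerian interfaces: a short proof]{Multiphase solids with Eulerian interfaces:\\ a short proof of existence and of the sharp-interface limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49J45, 74B20, 30C65}
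\keywords{Nonlinear elasticity, Eulerian interfacial energy, finite distortion, $\Gamma$-convergence.}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Grandi, Kru\v z\'ik, Mainini, and Stefanelli on hyperelastic multiphase solids with Eulerian interfaces: existence of equilibria, and convergence of diffuse-interface minimizers to sharp-interface ones. One elementary estimate, which bounds the logarithm of the reciprocal Jacobian by the distortion, decouples the deformation from the phase field. No interfacial measures, Sobolev regularity of inverse maps, or polyhedral approximations are needed. We also make explicit a condition on the multiwell potential that the original proof uses tacitly, and show that it cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Shape-memory alloys and other multiphase solids lower their elastic energy by mixing phases ever more finely, so a purely elastic model may have no minimizer. An energy on the interfaces restores compactness. At finite strains it is natural to measure interfaces in the deformed body, as in \v Silhav\'y's theory \cite{S}. For such a model, Grandi, Kru\v z\'ik, Mainini, and Stefanelli proved existence of equilibria and justified a phase-field approximation, first for two phases \cite{GKMS1} and then for any finite number \cite{GKMS2}. This paper gives a simpler proof of the three main theorems of \cite{GKMS2}.

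Let the reference configuration $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain. A state consists of a deformation $y:\Omega\to\Omega^y:=y(\Omega)$ and a phase field $\zeta:\Omega^y\to\R^h$. The pure phases form a set $P=\{p_1,\dots,p_m\}\subset\R^h$, $m\ge2$. For $\eps\ge0$, the energy is
\[
\FF_\eps(y,\zeta):=\int_\Omega W(\nabla y,\zeta\circ y)\,dx+\II_\eps(\zeta;\Omega^y),
\]
with one of the following interfacial terms.

\textbf{Sharp-interface model}.
For $U\subset\R^n$ open and $\zeta\in BV(U;P)$, put $E_\alpha:=\{\zeta=p_\alpha\}$ and $E_{\alpha,\beta}:=U\cap\partial^*E_\alpha\cap\partial^*E_\beta$, where $\partial^*$ is the reduced boundary. Then
\[
\II_0(\zeta;U):=\sum_{\alpha<\beta}d_{\alpha,\beta}\,\HH^{n-1}(E_{\alpha,\beta}).
\]

\textbf{Diffuse-interface model}.
Let $\Phi:\R^h\to[0,\infty)$ be continuous with zero set $P$. For $\eps>0$,
\[
\II_\eps(\zeta;U):=\int_U\Big(\frac\eps2|\nabla\zeta|^2+\frac1\eps\Phi(\zeta)\Big)d\xi ,
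\]
and $\zeta$ is constrained to a ball $\bbB_R:=\{z\in\R^h:|z|\le R\}$. For $0<R\le\infty$ let
\[
d^R(z,z'):=\inf\Big\{\int_0^1\!\sqrt{2\Phi(\gamma)}\,|\gamma'|\,dt:\ \gamma\in C^1([0,1];\bbB_R),\ \gamma(0)=z,\ \gamma(1)=z'\Big\}.
\]
The surface tensions are $d_{\alpha,\beta}:=d^\infty(p_\alpha,p_\beta)$.

\textbf{Earlier work and the present proof}.
The main difficulty is to pass to the limit in $\zeta\circ y$, since a deformation might squeeze much of the body into a small set. In \cite{GKMS1,GKMS2} this is excluded through the Sobolev regularity of $y^{-1}$ \cite{HKM} and the higher integrability results of \cite{OT}. The proof in \cite{GKMS2} also develops a theory of interfacial measures. It quotes \cite{GI,GP,Mu} for the closure of the admissible class, \cite{AB} for the semicontinuity of $\II_0$, and \cite{B} for the recovery sequence.

We use none of these results. Instead we prove directly, from the Sobolev inequality and Vitali's covering lemma, that admissible deformations satisfy
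\begin{equation}\label{eq:log}
\int_\Omega\log^+\frac1{\det\nabla y}\,dx\le C+C\int_\Omega\Big(\frac{|\nabla y|^n}{\det\nabla y}\Big)^{\frac1{n-1}}dx .
\end{equation}
Thus the distortion term in the coercivity of $W$ already penalizes compression. The closure of the admissible class then follows by convexity, and the convergence of compositions by Chebyshev's inequality. The interfacial energy is treated on compact subsets of $\Omega^y$ and is never pulled back to $\Omega$. The recovery sequence is a fixed function of the mollified partition, and its energy is computed by Fubini's theorem.

These steps have antecedents. Local integrability of the logarithm of the Jacobian is due to Koskela, Onninen, and Rajala \cite{KO,KOR}, and a global planar inequality appears in \cite{AIPS}. Applying the Sobolev inequality to a cutoff composed with $y$ is an idea of Koskela and Mal\'y \cite{KM}. Our covering argument follows the $L\log L$ estimates of Stein \cite{St} and M\"uller \cite{Mu}. Deducing convergence of compositions from a bound on compression is familiar in Eulerian--Lagrangian problems; see \cite{BHM,BDK} and the general treatment in \cite{BFM}. The interfacial lower bound is Baldo's argument \cite{B}, and the one-dimensional profiles are obtained as in \cite{M,B}. Upper bounds by mollification of a $BV$ limit go back to Conti and De Lellis \cite{CD} and Poliakovsky \cite{P}. What we add is the direct proof of the global estimate \eqref{eq:log} under a partial Dirichlet condition, the short computation of the upper bound, and the resulting proof of the theorems.

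\subsection*{Plan of the paper}
Section~\ref{sec:results} states the results. Section~\ref{sec:def} proves \eqref{eq:log} and the closure of the admissible class, and Section~\ref{sec:phases} treats compositions. The lower and upper bounds are in Sections~\ref{sec:lower} and~\ref{sec:upper}, and the theorems follow in Section~\ref{sec:proofs}. The appendix contains a counterexample and is not used in the proofs.

\section{Main results}\label{sec:results}

\subsection{Admissible states}
Fix $p\ge n$, $q>n-1$, and $r>1$. Write $J_y:=\det\nabla y$ and $K_y:=|\nabla y|^n/J_y$, and let
\[
\bbY:=\Big\{y\in W^{1,p}(\Omega;\R^n):\ J_y>0\text{ a.e.},\ K_y\in L^q(\Omega),\ \int_\Omega J_y\,dx\le|\Omega^y|\Big\}.
\]
We always use continuous representatives, which are homeomorphisms onto open sets (see Section~\ref{sec:def}). Let $\Gamma_0\subset\partial\Omega$ be nonempty and relatively open. Let $y_0\in\bbY$ be continuous on $\overline\Omega$ and nonconstant on $\Gamma_0$. With boundary values understood as traces, set
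\begin{align*}
\bbY_0&:=\{y\in\bbY:\ y=y_0\text{ on }\Gamma_0\},\\
\bbQ&:=\{(y,\zeta):\ y\in\bbY_0,\ \zeta\in BV(\Omega^y;P)\},\\
\widetilde\bbQ^R&:=\{(y,\zeta):\ y\in\bbY_0,\ \zeta\in W^{1,2}(\Omega^y;\bbB_R)\}.
\end{align*}
When we compare phase fields in $L^1(\R^n)$, we extend them by zero.

\subsection{The elastic energy}
We assume throughout that $W:\R^{n\times n}\times\R^h\to(-\infty,+\infty]$ is lower semicontinuous and bounded below, and that each $W(\cdot,z)$ is polyconvex, that is, a convex function of the minors. We also assume that for some $c>0$
\begin{equation}\label{eq:coer}
W(F,z)\ge c\Big(|F|^p+(\det F)^r+\frac{|F|^{nq}}{(\det F)^q}\Big)-\frac1c\qquad\text{whenever }\det F>0.
\end{equation}
The value $+\infty$ allows for constraints such as incompressibility. Frame indifference plays no role in the proofs.

For the approximation theorem we require in addition, as in \cite{GKMS2}, that
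\begin{equation}\label{eq:cont}
W(F,\cdot)\text{ is continuous for every }F,
\end{equation}
and that for all $R\in(0,\infty)$, $y\in\bbY$, and measurable $z:\Omega\to\bbB_R$,
\begin{equation}\label{eq:dom}
\int_\Omega W(\nabla y,z)\,dx<\infty\quad\Longrightarrow\quad\int_\Omega\sup_{z'\in\bbB_R}W(\nabla y,z')\,dx<\infty .
\end{equation}

\subsection{Statement of the main results}
The following correspond to Theorems 2.1--2.3 of \cite{GKMS2}.

\begin{theorem}[Diffuse-interface equilibria]\label{th:diffuse}
Let $\eps,R\in(0,\infty)$. If $\FF_\eps$ is finite somewhere on $\widetilde\bbQ^R$, then it has a minimizer there.
\end{theorem}

\begin{theorem}[Sharp-interface equilibria]\label{th:sharp}
If $\FF_0$ is finite somewhere on $\bbQ$, then it has a minimizer there.
\end{theorem}

Let $R_*:=\max_\alpha|p_\alpha|$. For $R_*\le R\le\infty$, define $\II_0^R$ and $\FF_0^R$ like $\II_0$ and $\FF_0$, but with the coefficients $d^R_{\alpha,\beta}:=d^R(p_\alpha,p_\beta)$. These are positive for $\alpha\ne\beta$ and nonincreasing in $R$.

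\begin{theorem}[Phase-field approximation]\label{th:limit}
Assume \eqref{eq:cont} and \eqref{eq:dom}. Suppose that $\Gamma_0=\partial\Omega$, that $\Omega^{y_0}$ is a Lipschitz domain, and that $\FF_0$ is finite somewhere on $\bbQ$. Let $R_*\le R<\infty$ and $0<\eps_k\to0$, and let $(y_k,\zeta_k)$ minimize $\FF_{\eps_k}$ on $\widetilde\bbQ^R$. Then there is $(y,\zeta)\in\bbQ$ such that, along a subsequence,
\begin{itemize}
\item[i)] $y_k\rightharpoonup y$ in $W^{1,p}(\Omega;\R^n)$;
\item[ii)] $\Omega^{y_k}=\Omega^y$ and $\zeta_k\to\zeta$ in $L^1(\Omega^y;\R^h)$;
\item[iii)] $(y,\zeta)$ minimizes $\FF_0^R$ on $\bbQ$.
\end{itemize}
In particular, if
\begin{equation}\label{eq:H}
\text{there is $R_0\in[R_*,\infty)$ with $d^{R_0}_{\alpha,\beta}=d_{\alpha,\beta}$ for all $\alpha,\beta$,}
\end{equation}
then $(y,\zeta)$ minimizes $\FF_0$ on $\bbQ$ whenever $R\ge R_0$.
\end{theorem}

\begin{remark}[The radius $R_0$]
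In \cite{GKMS2} the last conclusion is stated without \eqref{eq:H}. The proof there uses recovery sequences for $\II_0$ with values in a fixed ball $\bbB_{R_0}$, and by Lemma~\ref{lem:int} below their existence implies \eqref{eq:H}. So the condition is implicit in that proof. The appendix shows that without it the conclusion can fail for every $R$.

The condition is mild. It holds if $h=1$. It also holds if $\liminf_{|z|\to\infty}\Phi(z)>0$, because curves that start in $P$ and leave a large ball are then too long to compete.
\end{remark}

\section{Properties of admissible deformations}\label{sec:def}

From the theory of finite distortion we need only the facts that make the model meaningful \cite[Theorems 2.3, 3.4, 4.5, A.35]{HK}. If $y\in W^{1,n}(\Omega;\R^n)$, $J_y>0$ a.e., and $K_y\in L^q(\Omega)$, then $y$ has a continuous representative, this representative is an open map, and
\begin{equation}\label{eq:area}
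\int_\Omega f(y)\,J_y\,dx=\int_{\R^n}f\,N_y\,d\xi\qquad\text{for all Borel }f\ge0,
\end{equation}
where $N_y(\xi):=\#y^{-1}(\xi)$. In particular, preimages of null sets are null. The condition $\int_\Omega J_y\le|\Omega^y|$ is equivalent to $N_y\le1$ a.e. Since $y$ is an open map, the set $\{N_y\ge2\}$ is open, so it is empty if it is null. Hence every $y\in\bbY$ is a homeomorphism onto the open set $\Omega^y$.

Every $y\in\bbY$ also satisfies the classical oscillation estimate
\begin{equation}\label{eq:osc}
\big(\diam y(B(x,s))\big)^n\log\frac ts\le C_n\int_{B(x,t)}|\nabla y|^n\,dx
\end{equation}
for $0<s<t$ and $B(x,t)\subset\Omega$. Indeed, for a.e.\ $\tau\in(s,t)$, openness and Morrey's inequality on spheres give
\[
\big(\diam y(B(x,s))\big)^n\le\big(\diam y(\partial B(x,\tau))\big)^n\le C_n\tau\int_{\partial B(x,\tau)}|\nabla y|^n\,d\HH^{n-1},
\]
and we integrate against $d\tau/\tau$.

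\begin{lemma}[Distortion controls compression]\label{lem:log}
Estimate \eqref{eq:log} holds for all $y\in\bbY_0$, with $C$ depending only on $\Omega$, $\Gamma_0$, and $y_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:area}, the measure $\mu(A):=|y^{-1}(A)|$ on $\R^n$ has a density $\varrho$, and $\varrho\circ y=1/J_y$ a.e. Choose $s_0>0$ and nonempty relatively open sets $\Gamma_1,\Gamma_2\subset\Gamma_0$ with $\dist(y_0(\Gamma_1),y_0(\Gamma_2))>4s_0$.

Let $B\subset\R^n$ be any ball of radius $s\le s_0$. Take a smooth cutoff $\phi$ with $\phi=1$ on $B$, $\phi=0$ outside the concentric ball $2B$, and $|\nabla\phi|\le2/s$. The trace of $\phi\circ y$ vanishes on $\Gamma_1$ or on $\Gamma_2$. The Sobolev--Friedrichs inequality on $\Omega$ therefore gives
\begin{equation}\label{eq:sob}
\mu(B)^{1-\frac1n}\le\|\phi\circ y\|_{L^{n/(n-1)}}\le C\|\nabla(\phi\circ y)\|_{L^1}\le\frac{2C}s\int_{y^{-1}(2B)}|\nabla y|\,dx .
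\end{equation}

Fix $t>t_0:=|\Omega|/|B(0,s_0)|$. By Lebesgue's differentiation theorem, almost every point of $\{\varrho>t\}$ is the center of a largest ball $B$ with $\mu(B)\ge t|B|$. This ball has radius at most $s_0$ and satisfies $\mu(B)=t|B|$. By Vitali's lemma there are countably many such balls $B_i$ for which the $2B_i$ are disjoint and the $10B_i$ cover almost all of $\{\varrho>t\}$. By maximality,
\[
|\{J_y<1/t\}|=\mu(\{\varrho>t\})\le\sum_i\mu(10B_i)\le10^n\sum_it|B_i| .
\]
The sets $A_i:=y^{-1}(2B_i)$ are disjoint, and \eqref{eq:sob} and \eqref{eq:area} give
\[
t|B_i|=(t|B_i|)^{\frac1n}\mu(B_i)^{1-\frac1n}\le C_1t^{\frac1n}\int_{A_i}|\nabla y|\,dx,\qquad 2^nt|B_i|\ge t\int_{A_i}J_y\,dx .
\]
Subtract the second inequality from $2^n+1$ times the first, and sum over $i$. This yields
\[
|\{J_y<1/t\}|\le10^n\int_\Omega\big(C_2t^{\frac1n}|\nabla y|-tJ_y\big)^+dx .
\]
Now integrate against $dt/t$ over $(t_0,\infty)$. The left side becomes $\int_\Omega\log^+(1/(t_0J_y))\,dx$. Since
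\[
\int_0^\infty\big(at^{\frac1n}-bt\big)^+\frac{dt}t=(n-1)\Big(\frac{a^n}b\Big)^{\frac1{n-1}}\qquad(a,b>0),
\]
the right side becomes at most $C\int_\Omega K_y^{1/(n-1)}dx$.
\end{proof}

\begin{lemma}[Closure]\label{lem:closure}
Let $y_k\in\bbY_0$ satisfy $\sup_k\int_\Omega(|\nabla y_k|^p+J_{y_k}^r+K_{y_k}^q)\,dx<\infty$. Then there is $y\in\bbY_0$ such that, along a subsequence,
\begin{itemize}
\item[i)] $y_k\rightharpoonup y$ in $W^{1,p}$, and the minors of $\nabla y_k$ converge weakly in $L^1$ to those of $\nabla y$;
\item[ii)] each compact subset of $\Omega^y$ lies in $\Omega^{y_k}$ for large $k$, and $|\Omega^{y_k}\triangle\Omega^y|\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Friedrichs' inequality, a subsequence converges weakly in $W^{1,p}$ and a.e.\ to some $y$ with $y=y_0$ on $\Gamma_0$. Since $p\ge n$, the minors converge in distributions \cite{Ball}. Each is bounded in a Lebesgue space with exponent greater than $1$, so it converges weakly in that space.

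The function $(F,t)\mapsto\log^+(1/t)+(|F|^n/t)^q$, set equal to $+\infty$ for $t\le0$, is convex and lower semicontinuous. Its integrals along $(\nabla y_k,J_{y_k})$ are bounded by Lemma~\ref{lem:log}. Its integral at the weak limit is therefore finite, so $J_y>0$ a.e.\ and $K_y\in L^q$. For $0\le f\in C_c(\R^n)$, formula \eqref{eq:area} now gives
\[
\int_{\R^n}fN_y\,d\xi=\int_\Omega f(y)J_y\,dx=\lim_k\int_\Omega f(y_k)J_{y_k}\,dx\le\int_{\R^n}f\,d\xi .
\]
Thus $N_y\le1$ a.e., and $y\in\bbY_0$.

By \eqref{eq:osc} the $y_k$ are locally equicontinuous, so $y_k\to y$ locally uniformly. Let $B$ be a closed ball of radius $s$ with $2B\subset\Omega^y$. For large $k$, the map $f_k:=y_k\circ y^{-1}$ satisfies $|f_k(w)-w|\le s$ on $2B$. For every $\xi\in B$, Brouwer's theorem then gives a fixed point of $w\mapsto\xi+w-f_k(w)$ in $2B$. Hence $B\subset\Omega^{y_k}$, which proves the first part of ii). The second part follows because $|\Omega^{y_k}|=\int_\Omega J_{y_k}\to\int_\Omega J_y=|\Omega^y|<\infty$.
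\end{proof}

\begin{lemma}[Full Dirichlet data]\label{lem:image}
If $\Gamma_0=\partial\Omega$, then $\Omega^y=\Omega^{y_0}$ for every $y\in\bbY_0$.
\end{lemma}

\begin{proof}
We first check that $y$ is continuous up to the boundary, which is automatic if $p>n$. Let $x\in\Omega$ and $s:=\dist(x,\partial\Omega)$. The zero extension $v$ of $y-y_0$ belongs to $W^{1,n}(\R^n;\R^n)$ and vanishes on a fixed fraction of $B(x,2s)$, because $\Omega$ is Lipschitz. By Poincar\'e's inequality, the mean of $|v|$ on $B(x,s/2)$ is at most $C\|\nabla v\|_{L^n(B(x,2s))}$. Applying \eqref{eq:osc} to $y$ and $y_0$, we obtain
\[
|v(x)|^n\le C\int_{\Omega\cap B(x,2s)}\big(|\nabla y|^n+|\nabla y_0|^n\big),
\]
which tends to $0$ with $s$. So $y$ extends continuously to $\overline\Omega$, with $y=y_0$ on $\partial\Omega$.

Since $y$ is a homeomorphism of $\Omega$ onto an open set, $\Omega^y$ does not meet $y(\partial\Omega)$. The Brouwer degree $\deg(y,\Omega,\cdot)$ is $\pm1$ on $\Omega^y$ and $0$ outside $y(\overline\Omega)$. The same holds for $y_0$, and the degree depends only on boundary values.
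\end{proof}

\section{Convergence of the phases}\label{sec:phases}

\begin{lemma}[Compositions]\label{lem:comp}
Let $y_k,y\in\bbY_0$, with $y_k\to y$ in $L^1(\Omega;\R^n)$ and $K_{y_k}$ bounded in $L^q(\Omega)$. Let $\zeta_k\to\zeta$ in $L^1(\R^n;\R^h)$, with $|\zeta_k|\le M$. Then $\zeta_k\circ y_k\to\zeta\circ y$ in $L^1(\Omega;\R^h)$.
\end{lemma}

\begin{proof}
Let $0<\delta<1$. By Lemma~\ref{lem:log}, $|\{J_{y_k}<\delta\}|\le C/|\log\delta|$ for all $k$. Using \eqref{eq:area} on the complement of this set, we get for every bounded measurable $f$
\[
\|f\circ y_k\|_{L^1(\Omega)}\le\frac1\delta\|f\|_{L^1(\R^n)}+\frac{C}{|\log\delta|}\|f\|_{L^\infty(\R^n)},
\]
and likewise for $y$. If $\psi\in C_c(\R^n;\bbB_M)$, then $\psi\circ y_k\to\psi\circ y$ in $L^1$. Taking $f=\zeta_k-\psi$ and $f=\zeta-\psi$, we find
\[
\limsup_k\|\zeta_k\circ y_k-\zeta\circ y\|_{L^1(\Omega)}\le\frac2\delta\|\zeta-\psi\|_{L^1(\R^n)}+\frac{4CM}{|\log\delta|}.
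\]
Let $\psi\to\zeta$ in $L^1$, and then $\delta\to0$.
\end{proof}

\section{Lower bound}\label{sec:lower}

We recall the structure of a finite partition $(E_\alpha)$ of an open set into sets of finite perimeter \cite[Sections 3.5 and 4.4]{AFP}. The interfaces $E_{\alpha,\beta}$, $\alpha<\beta$, are disjoint. At each point of $E_{\alpha,\beta}$, the blow-ups of $E_\alpha$ and $E_\beta$ converge in $L^1_{\rm loc}$ to complementary half-spaces. For scalars or vectors $c_\alpha$,
\begin{equation}\label{eq:part}
\Big|D\sum_\alpha c_\alpha\chi_{E_\alpha}\Big|=\sum_{\alpha<\beta}|c_\alpha-c_\beta|\,\HH^{n-1}|_{E_{\alpha,\beta}} .
\end{equation}

For $\eps>0$, write $\II_\eps^R$ and $\FF_\eps^R$ for the restrictions of $\II_\eps$ and $\FF_\eps$ to $W^{1,2}$ phase fields with values in $\bbB_R$. All functionals are $+\infty$ outside their domains. We treat three cases together, one for each theorem:
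\begin{itemize}
\item[(a)] $\eps_k=\eps>0$ and $0<R<\infty$;
\item[(b)] $\eps_k=\eps=0$ and $R=\infty$;
\item[(c)] $0<\eps_k\to\eps=0$ and $R_*\le R<\infty$.
\end{itemize}
In each case, phase fields of finite energy are uniformly bounded.

\begin{lemma}[Interfacial energy]\label{lem:int}
Let $U,U_k\subset\R^n$ be open, with $|U|<\infty$, and let each compact subset of $U$ lie in $U_k$ for large $k$. In each of the cases {\rm(a)--(c)}, if $\sup_k\II^R_{\eps_k}(\zeta_k;U_k)<\infty$, then along a subsequence $\zeta_k\to\zeta$ a.e.\ in $U$ for some $\zeta$, and
\[
\II^R_\eps(\zeta;U)\le\liminf_k\II^R_{\eps_k}(\zeta_k;U_k).
\]
\end{lemma}

\begin{proof}
In case (a), a subsequence converges weakly in $W^{1,2}_{\rm loc}(U)$ and a.e. Apply weak lower semicontinuity of the Dirichlet integral and Fatou's lemma on open sets $U'\Subset U$, and let $U'\uparrow U$.

In cases (b) and (c), let $\mu_k$ be the energy measure of $\zeta_k$, so that $\mu_k(A)=\II^R_{\eps_k}(\zeta_k;A)$ for open $A\subset U_k$. The functions $\varphi_\alpha:=d^R(p_\alpha,\cdot)$ satisfy
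\begin{equation}\label{eq:MM}
|D(\varphi_\alpha\circ\zeta_k)|\le\mu_k .
\end{equation}
In case (b) this follows from \eqref{eq:part} and the triangle inequality. In case (c), note that $|\varphi_\alpha(z)-\varphi_\alpha(z')|\le|z-z'|\max_{[z,z']}\sqrt{2\Phi}$. Differentiating along coordinate lines gives $|\nabla(\varphi_\alpha\circ\zeta_k)|\le\sqrt{2\Phi(\zeta_k)}\,|\nabla\zeta_k|$, and Young's inequality gives \eqref{eq:MM}.

By \eqref{eq:MM}, $BV$ compactness, and the energy bound, we may assume that each $\varphi_\alpha\circ\zeta_k$ converges a.e.\ in $U$, that $\Phi(\zeta_k)\to0$ a.e.\ in $U$, and that $\mu_k\overset*\rightharpoonup\mu$ locally in $U$. For a.e.\ $\xi$, all cluster points of $\zeta_k(\xi)$ lie in $P$. There is only one, since the $\varphi_\alpha$ separate the points of $P$. Thus $\zeta_k\to\zeta$ a.e.\ for some $\zeta:U\to P$, and \eqref{eq:MM} gives $|D(\varphi_\alpha\circ\zeta)|\le\mu$.

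The set $E_\alpha$ equals $\{\varphi_\alpha\circ\zeta<t\}$ for all small $t>0$, so it has finite perimeter in $U$ by the coarea formula. By \eqref{eq:part}, $d^R_{\alpha,\beta}\HH^{n-1}(E_{\alpha,\beta})\le\mu(E_{\alpha,\beta})$. Summing over $\alpha<\beta$ gives $\II_0^R(\zeta;U)\le\mu(U)\le\liminf_k\mu_k(U_k)$.
\end{proof}

\begin{proposition}[Compactness and lower bound]\label{prop:lower}
In each of the cases {\rm(a)--(c)}, let $y_k\in\bbY_0$ and $\sup_k\FF^R_{\eps_k}(y_k,\zeta_k)<\infty$. Then there are $y\in\bbY_0$ and $\zeta:\Omega^y\to\R^h$ such that, along a subsequence, $y_k\rightharpoonup y$ in $W^{1,p}$, $\zeta_k\to\zeta$ in $L^1(\R^n;\R^h)$, and
\[
\FF^R_\eps(y,\zeta)\le\liminf_k\FF^R_{\eps_k}(y_k,\zeta_k).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:coer}, Lemma~\ref{lem:closure} provides $y$. Lemma~\ref{lem:int}, with $U_k=\Omega^{y_k}$ and $U=\Omega^y$, provides $\zeta$ and the inequality for the interfacial terms. The $\zeta_k$ are uniformly bounded and $|\Omega^{y_k}\triangle\Omega^y|\to0$, so $\zeta_k\to\zeta$ in $L^1(\R^n;\R^h)$. By Lemma~\ref{lem:comp}, $z_k:=\zeta_k\circ y_k\to z:=\zeta\circ y$ in $L^1$.

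The bulk term is handled by the usual polyconvexity argument. By the fundamental theorem on Young measures \cite[Chapter 8]{FL}, a subsequence of $(\nabla y_k,z_k)$ generates a Young measure $\nu_x\otimes\delta_{z(x)}$. The minors converge weakly in $L^1$, so their $\nu_x$-averages are the minors of $\nabla y(x)$. Since $W$ is lower semicontinuous and bounded below, the same theorem and Jensen's inequality give
\[
\liminf_k\int_\Omega W(\nabla y_k,z_k)\,dx\ge\int_\Omega\int W(F,z(x))\,d\nu_x(F)\,dx\ge\int_\Omega W(\nabla y,z)\,dx .\qedhere
\]
\end{proof}

\section{Upper bound}\label{sec:upper}

The next statement involves no deformation. It is a version of Baldo's upper bound \cite{B}, which \cite{GKMS2} quotes. We include a direct proof that respects the constraint $|\zeta|\le R$.

\begin{proposition}[Recovery sequence]\label{prop:upper}
Let $U$ be a bounded Lipschitz domain, $R_*\le R<\infty$, $\zeta\in BV(U;P)$, and $0<\eps_k\to0$. There are $\zeta_k\in W^{1,2}(U;\bbB_R)$ with $\zeta_k\to\zeta$ in $L^1(U;\R^h)$ and $\limsup_k\II_{\eps_k}(\zeta_k;U)\le\II_0^R(\zeta;U)$.
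\end{proposition}

\begin{proof}
By a diagonal argument, it suffices to prove the bound with $d^R_{\alpha,\beta}+\eta$ in place of $d^R_{\alpha,\beta}$, for any fixed $\eta>0$.

\textbf{Step 1: construction.}
For $\alpha<\beta$, take a $C^1$ curve $\gamma$ in $\bbB_R$ from $p_\alpha$ to $p_\beta$, constant near its ends, with $\int_0^1\sqrt{2\Phi(\gamma)}|\gamma'|\,dt<d^R_{\alpha,\beta}+\eta$. Reparametrize it by $ds=(|\gamma'|+\delta)(2\Phi(\gamma)+\delta)^{-1/2}dt$ and extend it by constants. This gives $g_{\alpha,\beta}\in C^1(\R;\bbB_R)$. For small $\delta>0$, its energy density $a_{\alpha,\beta}:=\frac12|g_{\alpha,\beta}'|^2+\Phi(g_{\alpha,\beta})$ satisfies
\begin{equation}\label{eq:profile}
\int_\R a_{\alpha,\beta}\,ds\le\int_0^1(|\gamma'|+\delta)\sqrt{2\Phi(\gamma)+\delta}\,dt<d^R_{\alpha,\beta}+\eta .
\end{equation}

Choose $L$ so that all $g_{\alpha,\beta}'$ have compact support in $(-L,L)$. Let $\rho$ be a smooth radial mollifier on $\R^n$ that is positive exactly on $B(0,L)$. Put $H(s):=\int_{\{w_1<s\}}\rho\,dw$, so that $H'>0$ on $(-L,L)$. Let $e_1,\dots,e_m$ be the standard basis of $\R^m$, and define $G$ on the segments $[e_\alpha,e_\beta]$ by
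\[
G\big((1-H(s))e_\alpha+H(s)e_\beta\big):=g_{\alpha,\beta}(s).
\]
Then $G$ is $C^1$ on each segment and equals $p_\alpha$ near $e_\alpha$. Extend it to a thin neighborhood of the segments by nearest-point projection; ambiguity arises only near the $e_\alpha$, where $G$ is constant. Multiplying by a cutoff equal to $1$ near the segments, we obtain $G\in C^1_c(\R^m;\bbB_R)$.

Since $U$ is Lipschitz, $u:=\sum_\alpha e_\alpha\chi_{E_\alpha}$ extends to a function $u\in BV(\R^n;\R^m)$ with $|Du|(\partial U)=0$ \cite[Proposition 3.21]{AFP}. By truncation we may take it bounded. With $\rho_\eps:=\eps^{-n}\rho(\cdot/\eps)$, set
\[
u_\eps:=\rho_\eps*u,\qquad\zeta_\eps:=G(u_\eps).
\]
Then $\zeta_\eps\to G(u)=\zeta$ in $L^1(U;\R^h)$.

\textbf{Step 2: energy.}
Let $\sigma:=|Du|/\sqrt2$. By \eqref{eq:part}, inside $U$ this is $\HH^{n-1}$ restricted to the interfaces. Put
\[
a_\eps:=\Big(\frac{\eps^2}2|\nabla\zeta_\eps|^2+\Phi(\zeta_\eps)\Big)\chi_U,\qquad b_\eps(\xi):=\eps^{1-n}\sigma(B(\xi,L\eps)).
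\]
The functions $a_\eps$ are uniformly bounded and vanish where $u_\eps$ lies in a fixed neighborhood of some $e_\alpha$. For $\xi\in U$ and small $\eps$, the set $U$ fills a fixed fraction of $B:=B(\xi,L\eps)$. Hence Poincar\'e's inequality gives
\[
a_\eps(\xi)\le C\min_\alpha|u_\eps(\xi)-e_\alpha|\le\frac C{\eps^n}\int_B|u-u_\eps(\xi)|\le Cb_\eps(\xi).
\]
With the convention $0/0=0$, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\II_\eps(\zeta_\eps;U)=\int_{\R^n}\frac{a_\eps(\xi)}{b_\eps(\xi)}\,\frac{\sigma(B(\xi,L\eps))}{\eps^n}\,d\xi=\int_{\R^n}\int_{B(0,L)}\frac{a_\eps}{b_\eps}(\xi+\eps w)\,dw\,d\sigma(\xi).
\end{equation}
The last integrand is uniformly bounded. For $\xi\notin\overline U$ it vanishes when $\eps$ is small, and $\sigma(\partial U)=0$.

It remains to consider $\xi\in E_{\alpha,\beta}$. For some unit vector $\nu$, the functions $w\mapsto u(\xi+\eps w)$ converge in $L^1_{\rm loc}$ to $e_\alpha$ on $\{w\cdot\nu<0\}$ and to $e_\beta$ on $\{w\cdot\nu>0\}$. Therefore $u_\eps(\xi+\eps w)\to(1-H(w\cdot\nu))e_\alpha+H(w\cdot\nu)e_\beta$ in $C^1_{\rm loc}$. By this and the lower semicontinuity of the total variation,
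\[
a_\eps(\xi+\eps w)\to a_{\alpha,\beta}(w\cdot\nu),\qquad\liminf_{\eps\to0}b_\eps(\xi+\eps w)\ge\HH^{n-1}\big(\nu^\perp\cap B(w,L)\big).
\]
The last quantity equals the area of the slice of $B(0,L)$ through $w$ orthogonal to $\nu$. Integrating slice by slice, we get
\[
\int_{B(0,L)}\limsup_{\eps\to0}\frac{a_\eps}{b_\eps}(\xi+\eps w)\,dw\le\int_{-L}^La_{\alpha,\beta}\,ds .
\]
The claim follows from \eqref{eq:profile} and the reverse Fatou lemma in \eqref{eq:fubini}.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{th:diffuse} and~\ref{th:sharp}]
Apply Proposition~\ref{prop:lower} to a minimizing sequence, in case (a) and in case (b) respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
By Lemma~\ref{lem:image}, all maps in $\bbY_0$ have the same image $U:=\Omega^{y_0}$, a bounded Lipschitz domain. Let $(\tilde y,\tilde\zeta)\in\bbQ$ have finite energy, and let $\tilde\zeta_k$ be the sequence given by Proposition~\ref{prop:upper}. By Lemma~\ref{lem:comp}, $\tilde\zeta_k\circ\tilde y\to\tilde\zeta\circ\tilde y$ in $L^1$. By \eqref{eq:cont}, \eqref{eq:dom}, and dominated convergence, the bulk energies converge. Minimality then gives
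\[
\limsup_k\FF_{\eps_k}(y_k,\zeta_k)\le\limsup_k\FF_{\eps_k}(\tilde y,\tilde\zeta_k)\le\FF_0^R(\tilde y,\tilde\zeta).
\]
Hence $\limsup_k\FF_{\eps_k}(y_k,\zeta_k)\le\inf_\bbQ\FF_0^R<\infty$. Proposition~\ref{prop:lower}, in case (c), provides a subsequence and $(y,\zeta)\in\bbQ$ that satisfy i), ii), and $\FF_0^R(y,\zeta)\le\inf_\bbQ\FF_0^R$. This is iii).

Finally, under \eqref{eq:H} and for $R\ge R_0$ we have $d_{\alpha,\beta}\le d^R_{\alpha,\beta}\le d^{R_0}_{\alpha,\beta}=d_{\alpha,\beta}$. So $\FF_0^R=\FF_0$.
\end{proof}

\appendix
\section{The condition on the potential cannot be omitted}

We give an example that satisfies all hypotheses of Theorem~\ref{th:limit} except \eqref{eq:H}, and in which no limit of diffuse-interface minimizers minimizes $\FF_0$, for any finite $R\ge R_*$.

\textbf{The potential}.
Let $n=h=m=2$, $p_1=(-1,0)$, $p_2=(1,0)$, and, for a small $\eta>0$,
\[
2\Phi(z):=\eta^2\big(z_2^2+(1-z_1^2)^2\big)e^{-2z_2^2}.
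\]
Let $\gamma$ join $p_1$ to $p_2$, and put $T:=\max|\gamma_2|$. By the Cauchy--Schwarz inequality, its weighted length is at least
\[
\eta\int_0^1e^{-\gamma_2^2}\big(|\gamma_2||\gamma_2'|+|1-\gamma_1^2||\gamma_1'|\big)\,dt\ge\eta\big(1-e^{-T^2}+\tfrac43e^{-T^2}\big).
\]
The weighted length of the path along the two vertical sides and the top of $[-1,1]\times[0,T]$ tends to $\eta$ as $T\to\infty$. That of the straight segment is $4\eta/3$. Thus
\[
\eta=d_{1,2}<d^R_{1,2}\le4\eta/3\qquad\text{for }1\le R<\infty .
\]

\textbf{The body}.
Identify $\R^2$ with $\mathbb C$. Let $\Omega:=\{1/3<|x|<1\}$ and $y_0(x):=1/x$, so that $U:=\Omega^{y_0}=\{1<|\xi|<3\}$. Take a continuous $\theta:\R^2\to[0,1]$ with $\theta(p_1)=1$ and $\theta(p_2)=0$. Set
\[
W(\lambda Q,z):=\lambda^4+\theta(z)(\lambda^2-16)\qquad\text{for }\lambda\ge0,\ Q\in{\rm SO}(2),
\]
and $W:=+\infty$ elsewhere. Infinite values are also admitted in \cite[Remark 2.4]{GKMS2}. The matrices $\lambda Q$ form a linear space on which $\lambda$ is a norm. So $W$ is convex in $F$ and frame indifferent, and it satisfies our hypotheses with $p=4$ and $q=r=2$.

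A deformation of finite energy is holomorphic, so it equals $y_0$ by the maximum principle. For $y_0$ we have $\lambda=|\xi|^2$. Up to a constant, the sharp-interface energy of $E=\{\zeta=p_1\}$ with surface tension $d$ is therefore
\[
\mathcal E_d(E):=\int_E\big(1-16|\xi|^{-4}\big)\,d\xi+d\Per(E;U).
\]

\textbf{The minimizers}.
Fix $\psi\in C_c^\infty((1,3);[0,1])$ with $\psi=1$ on $[3/2,5/2]$. Testing the perimeter with the field $\psi(|\xi|)\xi/|\xi|$ gives
\[
\mathcal E_d(E)\ge\int_Ef_d(|\xi|)\,d\xi,\qquad f_d(s):=1-16s^{-4}+d\big(\psi'(s)+\psi(s)/s\big).
\]
For $0<d\le4\eta/3$ and $\eta$ small, $f_d$ is strictly increasing on $(1,3)$ and has a zero $s_d\in(3/2,5/2)$. The set $\{1<|\xi|<s_d\}$ is the unique minimizer of the integral, and for this set equality holds. It is thus the unique minimizer of $\mathcal E_d$.

Since $d=16s_d^{-3}-s_d$, different surface tensions have different minimizers. Hence $\FF_0^R$ and $\FF_0$ have no common minimizer. By Theorem~\ref{th:limit}, limits of diffuse-interface minimizers minimize $\FF_0^R$, so they do not minimize $\FF_0$.

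\end{document}
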